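\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Parahoric torsors in all dimensions]{Parahoric torsors and unitary representations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

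\begin{abstract}
Let $D$ be a simple normal crossing divisor on a smooth complex projective variety $X$, and let $K$ be a maximal compact subgroup of a connected reductive group $G$. Homomorphisms $\pi_1(X\setminus D)\to K$ correspond to polystable parahoric torsors with real weights and vanishing second Chern number. The parahoric structure is prescribed only in codimension one. We prove that it then extends across all crossings of $D$ to a smooth affine group scheme, whose fibers may have smaller rank than $G$. For $G$ semisimple and simply connected, the conjugacy classes of homomorphisms with given real weights form a projective variety, compatibly with all automorphisms of $\CC$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth complex projective variety of dimension $d\geq2$, with a very ample divisor $H$. Let $D=D_1+\dots+D_m$ be a simple normal crossing divisor, and put $U=X\setminus D$. Let $G$ be a connected complex reductive group and $K\subset G$ a maximal compact subgroup.

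On a curve, and for $G$ simple and simply connected, the work of Balaji and Seshadri \cite{BS} and of Balaji, Biswas and Pandey \cite{BBP} gives three statements. Homomorphisms $\pi_1(U)\to K$ correspond to polystable parahoric torsors. These are torsors under smooth affine group schemes on $X$. Those with fixed weights form a projective variety. We prove the three statements in every dimension and for arbitrary real weights; they are Theorems \ref{main}, \ref{model} and \ref{moduli}.

The first difficulty concerns irrational weights. On a curve they may be replaced by nearby rational weights, because stability is governed by linear inequalities. In higher dimension one must also preserve the quadratic equation $\ch_2=0$. We observe that the Bogomolov inequality makes every stable solution of this equation a critical point of $\ch_2$. Critical points are cut out by rational linear equations. This leads to a short passage from rational to real weights (Section \ref{variation}).

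The second difficulty lies at the crossings. The group schemes of Balaji and Pandey \cite{BP1,BP2} are attached to data in a single apartment, and so contain a maximal torus of $G$. Commuting local monodromies, however, need not lie in any torus. We therefore impose no condition at the crossings, and prove afterwards that a smooth affine group scheme exists there. For $G$ simple and simply connected, its fibers always have full rank exactly when $d\leq2$ or $G$ is ${\rm SL}_n$ or ${\rm Sp}_{2n}$ (Corollary \ref{toral}).

For projectivity we need no geometric invariant theory on $X$. We embed the space of representations in the moduli space of a curve, and use the algebraic nature of the correspondence to show that the image is Zariski closed. One consequence is purely topological. The Betti numbers of the space of $K$--representations with given local conjugacy classes do not change when $U$ is conjugated by an automorphism of $\CC$ (Corollary \ref{conjugate}), although $\pi_1(U)$ may change \cite{Se}.

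\subsection{Origins}

The subject begins with the theorem of Mehta and Seshadri \cite{MS}, who also introduced variation of weights. Biswas \cite{Bi} identified parabolic bundles with rational weights, in any dimension, with orbifold bundles. Mochizuki \cite{Mo} proved the correspondence for parabolic Higgs bundles with real weights. Parabolic principal bundles with rational weights were treated as tensor functors by Balaji, Biswas and Nagaraj \cite{BBN}; see also \cite{BSt}, and \cite{SSW} for the description by root stacks.

The case $G={\rm GL}_n$ of Theorem \ref{main} is thus Mochizuki's, and only its proof here is new. The passage from ${\rm GL}_n$ to $G$ follows \cite{RR,BBN,BBP}. The results that I have not found elsewhere are Theorems \ref{model} and \ref{moduli} and their corollaries. The use of automorphisms of $\CC$ in Section \ref{spaces} is in the spirit of Simpson's absolute subsets \cite{Si}. Higgs fields are not treated, and projectivity is proved only for semisimple simply connected groups.

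\section{Preliminaries}

Put $F=\CC(X)$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with $T\cap K$ a maximal torus of $K$. The group of cocharacters of $T$ is denoted by $Y(T)$.

\subsection{Parabolic sheaves}

Let $W$ be a finite dimensional $F$--vector space and $Z\subset X$ a prime divisor. A \emph{norm} on $W$ at $Z$ is a function $v_Z:W\to\RR\cup\{\infty\}$ such that, for some basis $(e_j)$, called \emph{adapted},
\[
v_Z\Bigl(\sum f_je_j\Bigr)=\min_j\bigl(\ord_Zf_j+v_Z(e_j)\bigr).
\]
Norms pass to subspaces, quotients, duals, tensor products and exterior powers.

A \emph{parabolic sheaf} is such a space $W$ with a norm at every $Z$, subject to two conditions. The norm $v_Z$ has integer values if $Z\not\subset D$. Also, any fixed basis is adapted, with values $0$, for all but finitely many $Z$. A morphism is an $F$--linear map which decreases no $v_Z$.

The conditions $v_Z\geq0$ define a reflexive sheaf $W_0$ on $X$. The values of $v_{D_i}$ in $[0,1)$ are the \emph{weights} along $D_i$, and they index a flag of $W_0|_{D_i}$ at the generic point of $D_i$. Put
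\[
\deg W=\sum_Z v_Z(e)\,Z\cdot H^{d-1},\qquad 0\neq e\in\det W .
\]
A parabolic sheaf of degree zero is \emph{semistable} (respectively, \emph{stable}) if every nonzero proper subspace has degree $\leq0$ (respectively, $<0$). It is \emph{polystable} if it is a direct sum of stable ones of degree zero.

A bijective morphism cannot decrease the degree, and it is an isomorphism if the degrees agree. It follows that the semistable parabolic sheaves of degree zero form an abelian category $\mathcal C$, whose simple objects are the stable ones.

\subsection{The second Chern number}

Restrict to a general complete intersection surface of $d-2$ members of $|H|$. There $W_0$ is locally free and the flags extend to flags of subbundles. Let $\gr^i_\alpha$ be the graded piece of weight $\alpha$ on $D_i$. At $x\in D_i\cap D_j$, let $n_x(\alpha,\beta)$ be the dimension of the bigraded piece of the two flags. Define
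\begin{equation}\label{ch}
\ch_2(W)=\ch_2(W_0)+\sum_{i,\alpha}\alpha\deg\gr^i_\alpha+Q,
\end{equation}
where
\[
Q=\frac12\sum_{i,\alpha}\alpha^2\,{\rm rank}(\gr^i_\alpha)\,D_i^2
+\sum_{i<j}\ \sum_{x\in D_i\cap D_j}\ \sum_{\alpha,\beta}\alpha\beta\,n_x(\alpha,\beta).
\]
This is the usual parabolic Chern number \cite{Mo}. It is additive in direct sums. For rational weights it equals $\ch_2\cdot H^{d-2}$ of the corresponding orbifold sheaf \cite{IS}.

\subsection{Unitary representations}

Let $\rho:\pi_1(U)\to{\rm U}(r)$ be a homomorphism. Sections of the associated flat bundle are $\rho$--equivariant holomorphic functions on the universal cover of $U$.

Near a point where $D=\{z_1\cdots z_k=0\}$, diagonalize the commuting local monodromies. An eigenvector $e$ with eigenvalues $\exp(2\pi\sqrt{-1}\alpha_j)$, $0\leq\alpha_j<1$, gives the section $z_1^{\alpha_1}\cdots z_k^{\alpha_k}e$. These sections form a frame of the Deligne extension \cite{De1}, which is the sheaf of locally bounded sections. Its rational sections, normed by their order of growth along each divisor, form a parabolic sheaf $W_\rho$. The above frames are adapted to all branches of $D$ at once.

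\begin{lemma}\label{unitary}
The functor $\rho\mapsto W_\rho$ is a fully faithful tensor functor, and $\deg W_\rho=\ch_2(W_\rho)=0$. If $\rho$ is irreducible, then $W_\rho$ is stable.
\end{lemma}

\begin{proof}
Compatibility with tensor products and duals is clear from the frames. A morphism $W_\rho\to W_{\rho'}$ is a bounded holomorphic section of a unitary flat bundle. Its length extends to a plurisubharmonic function on $X$, so it is constant, and the section is flat.

The degree of a subspace can be computed on a general complete intersection curve $C$. Since $\pi_1(C\setminus D)\to\pi_1(U)$ is surjective, the assertions on degree and stability follow from \cite{MS}.

Finally, the residue formulas for logarithmic connections \cite[Appendix B]{EV} give $\ch_2(W_0)=Q$ and
\[
\deg\gr^i_\alpha=-\alpha\,{\rm rank}(\gr^i_\alpha)\,D_i^2
-\sum_{j\neq i}\ \sum_{x\in D_i\cap D_j}\ \sum_\beta\beta\,n_x(\alpha,\beta).
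\]
So \eqref{ch} equals $Q-2Q+Q=0$.
\end{proof}

\subsection{Rational weights}

\begin{proposition}\label{rational}
Let $W$ be stable of degree zero, with rational weights. Then $\ch_2(W)\leq0$. If equality holds, then $W\simeq W_\rho$ for a unitary representation $\rho$.
\end{proposition}

\begin{proof}
Take a Kawamata covering $p:X'\to X$, with $X'$ smooth and Galois group $\Gamma$, whose ramification indices along $D$ clear the denominators of the weights \cite{Bi}. The pulled back norms have integer values, so they define a reflexive $\Gamma$--sheaf $W'$. Its maximal destabilizing subsheaf and its socle are $\Gamma$--invariant. Hence $W'$ is a direct sum of $p^*H$--stable reflexive sheaves of degree zero.

By Bando and Siu \cite{BaS}, a summand of rank $r$ satisfies
\[
\bigl(2rc_2-(r-1)c_1^2\bigr)\cdot(p^*H)^{d-2}\geq0,
\]
and equality forces it to be locally free with a projectively flat Hermitian--Einstein connection. By the Hodge index theorem, $c_1^2\cdot(p^*H)^{d-2}\leq0$, with equality only if $c_1=0$ in real cohomology. Thus $\ch_2(W)\leq0$, and in case of equality $W'$ has a flat unitary connection.

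This connection is unique, hence $\Gamma$--invariant, and averaging gives a $\Gamma$--invariant flat metric. Both descend to the complement of the branch locus, and the norms of $W$ are the orders of growth for this metric. Along a branch divisor not contained in $D$ the norms have integer values, so the monodromy there is trivial.
\end{proof}

\section{Parahoric torsors and associated constructions}

For a $G$--torsor $E$ over $F$ and a $G$--module $V$, let $E(V)$ be the associated $F$--vector space.

\begin{definition}\label{torsor}
A \emph{parahoric $G$--torsor} on $(X,D)$ is a $G$--torsor $E$ over $F$, with a structure of parabolic sheaf on every $E(V)$, satisfying the following condition for each prime divisor $Z$. There are an extension $F'$ of the valued field $(F,\ord_Z)$ of ramification index one, a trivialization of $E$ over $F'$, and a point $\theta\in Y(T)\otimes\RR$, equal to $0$ if $Z\not\subset D$, such that for every $V$ the extended norm is
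\begin{equation}\label{diagonal}
v_Z\Bigl(\sum f_je_j\Bigr)=\min_j\bigl(\ord f_j+\langle\chi_j,\theta\rangle\bigr).
\end{equation}
Here $(e_j)$ is a basis of $V$ consisting of vectors of $T$--weights $\chi_j$. For $Z=D_i$ we call $\theta=\theta_i$ the \emph{weight} along $D_i$.
\end{definition}

Nothing is required in codimension two or more. The norms determine the eigenvalues of $\exp(2\pi\sqrt{-1}\theta_i)$ in every representation, and hence its conjugacy class.

The norms \eqref{diagonal} are preserved by the parahoric subgroup $\mathcal P_\theta\subset G(F')$. This group is generated by the integral points of $T$ and the root elements $u_r(f)$ with $\ord f+\langle r,\theta\rangle\geq0$. With $N$ the normalizer of $T$, we have the Bruhat and Iwasawa decompositions \cite[\S7.3]{BT}
\begin{equation}\label{iwasawa}
G(F')=\mathcal P_\theta\,N(F')\,\mathcal P_\theta=\mathcal P_\theta\,N(F')\,B(F').
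\end{equation}

\begin{remark}\label{curves}
By \eqref{iwasawa}, the stabilizer of the norms is generated by $\mathcal P_\theta$ and the elements of $N(F')$ that fix $\theta$. For $G$ semisimple and simply connected it is therefore $\mathcal P_\theta$. So on a curve Definition \ref{torsor} gives the parahoric torsors of \cite{BS,BBP}.
\end{remark}

A homomorphism $\rho:\pi_1(U)\to K$ gives the tensor functor $V\mapsto W_{V\circ\rho}$, and hence a $G$--torsor $E_\rho$ over $F$ with norms. Conjugate the monodromy around $D_i$ to $\exp(2\pi\sqrt{-1}\theta_i)$. Then $z^{\theta_i}$ trivializes $E_\rho$ over the field of germs of meromorphic functions at a general point of $D_i$, and \eqref{diagonal} holds. So $E_\rho$ is a parahoric torsor with weights $\theta_i$.

Let $E_P$ be a reduction of $E$, over $F$, to a parabolic subgroup $P\supset B$. If $M$ is a $P$--submodule of a $G$--module $V$, then $E_P(M)\subset E(V)$ has induced norms.

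\begin{lemma}\label{maps}
Every $P$--homomorphism $M\to M'$ between $P$--submodules of $G$--modules induces a morphism of parabolic sheaves $E_P(M)\to E_P(M')$.
\end{lemma}

\begin{proof}
Fix $Z$. The group $N(F')$ permutes the norms of the form \eqref{diagonal}. By the Iwasawa decomposition, we may therefore take the trivialization in Definition \ref{torsor} inside $E_P$, after changing $\theta$. In this trivialization the map is a constant $T$--equivariant matrix.
\end{proof}

\section{Semistability and stability of torsors}

We say that $E$ has \emph{degree zero} if $\deg E(V)=0$ for all $V$. This is a condition on the characters of $G$ only, and it is automatic for semisimple $G$. The next definition follows \cite[Sections 6 and 10]{BBP}.

\begin{definition}
A parahoric torsor $E$ of degree zero is \emph{semistable} (respectively, \emph{stable}) if $\deg E_P({\rm Lie}\,P)\leq0$ (respectively, $<0$) for every reduction to a maximal parabolic subgroup $P$. It is \emph{polystable} if every $E(V)$ is polystable.
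\end{definition}

\begin{proposition}\label{semistable}
If $E$ is semistable, then every $E(V)$ is semistable.
\end{proposition}

\begin{proof}
We use the argument of Ramanan and Ramanathan. Let $E_P$ be any parabolic reduction. A dominant character $\chi$ of $P$ is realized by a highest weight line $\CC_\chi$ in a $G$--module. By Lemma \ref{maps}, $\deg E_P(\CC_\chi)$ is well defined and additive in $\chi$. Rationally, $\chi$ is the sum of a character of $G$ and a nonnegative combination of the characters $\det{\rm Lie}\,P'$, with $P'\supset P$ maximal. Hence $\deg E_P(\CC_\chi)\leq0$.

Passing to exterior powers, it suffices to show that each line $Fe\subset E(V)$ has degree $\leq0$. Suppose first that a homogeneous $G$--invariant polynomial of degree $n>0$ does not vanish at $e$. It gives a nonzero morphism from $(Fe)^{\otimes n}$ to the trivial parabolic sheaf, and we are done.

Otherwise $e$ is unstable. Its instability parabolic is defined over $F$ \cite{Ke} and gives a reduction $E_P$. By \cite[Proposition 1.12]{RR}, there are a $P$--submodule $M\subset V$ with $e\in E_P(M)$, a dominant character $\chi$ of $P$, and a $P$--homomorphism ${\rm Sym}^nM\to\CC_\chi$ which does not annihilate $e^n$, with $n>0$. Lemma \ref{maps} now gives
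\[
n\deg Fe\leq\deg E_P(\CC_\chi)\leq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{polystable}
A stable parahoric torsor is polystable.
\end{proposition}

\begin{proof}
Two objects of $\mathcal C$, of ranks $a$ and $b$, define a semistable torsor for ${\rm GL}_a\times{\rm GL}_b$. By Proposition \ref{semistable}, $\mathcal C$ is therefore closed under tensor products. So it is a Tannakian category over $\CC$, with a fiber functor over $F$.

The Tannakian subcategory generated by the $E(V)$ is finitely generated. Hence it has a fiber functor over $\CC$ \cite[Corollaire 6.20]{De2}. Let $\Pi$ be the corresponding group. Then $E$ defines a homomorphism $\Pi\to G$.

Suppose that the image lies in a maximal parabolic subgroup $P$. Then ${\rm Lie}\,P$ defines a subobject of $E({\rm Lie}\,G)$ in $\mathcal C$, which has degree zero. The two fiber functors become isomorphic over $\overline F$, so this subobject comes from a reduction of $E$ to $P$. This contradicts stability.

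Thus the image of $\Pi$ lies in no proper parabolic subgroup, and it is reductive by the Borel--Tits theorem. Every $E(V)$ is therefore a semisimple object of $\mathcal C$.
\end{proof}

\section{The second Chern number under variation of weights}\label{variation}

Let $W$ be a stable parabolic sheaf of degree zero and rank $r$. List its distinct weights along $D_1,\dots,D_m$ as one real vector $\alpha$. Let $\Lambda$ be the smallest affine subspace defined over $\QQ$ that contains $\alpha$. Rational points are dense in $\Lambda$.

For $\beta\in\Lambda$ near $\alpha$, the weights keep their order, and a weight equal to $0$ remains $0$. Let $W(\beta)$ be the parabolic sheaf with the same $W_0$, the same flags, and weights $\beta$.

\begin{lemma}\label{critical}
For $\beta\in\Lambda$ near $\alpha$, the sheaf $W(\beta)$ is stable of degree zero. We have $\ch_2(W)\leq0$, and if $\ch_2(W)=0$ then $\ch_2(W(\beta))=0$ for all such $\beta$.
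\end{lemma}

\begin{proof}
The degree is an affine function of the weights with integer coefficients. It vanishes at $\alpha$, hence on $\Lambda$.

The degree of a subspace is an integer plus one of finitely many linear forms in the weights. At $\alpha$ the degrees of nonzero proper subspaces are negative and lie in finitely many cosets of $\ZZ$. So they are at most $-\epsilon$ for some $\epsilon>0$, and they all remain negative near $\alpha$.

By \eqref{ch}, $q(\beta)=\ch_2(W(\beta))$ is a polynomial on $\Lambda$ of degree at most two, with rational coefficients. By Proposition \ref{rational} and density, $q\leq0$ near $\alpha$. If $q(\alpha)=0$, then $\alpha$ is a critical point of $q$. The critical points form an affine subspace of $\Lambda$ defined over $\QQ$, which must be $\Lambda$ by minimality. So $q$ is constant.
\end{proof}

\begin{proposition}\label{real}
If $\ch_2(W)=0$, then $W\simeq W_\rho$ for a unitary representation $\rho$.
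\end{proposition}

\begin{proof}
Choose rational points $\beta_n\in\Lambda$ tending to $\alpha$. Lemma \ref{critical} and Proposition \ref{rational} give isomorphisms $f_n:W(\beta_n)\to W_{\rho_n}$. After passing to a subsequence, $\rho_n$ converges to some $\rho:\pi_1(U)\to{\rm U}(r)$.

The isomorphism $f_1$ shows that $W_0$ is locally free and has local frames adapted to all the flags. Cover $X$ by the interiors of finitely many closed polydiscs, in which $D$ is a union of coordinate hyperplanes $z_i=0$, and near each of which there is such a frame $s_1,\dots,s_r$. Let $\beta_{n,ij}$ be the weight of $s_j$ along $z_i=0$ in $W(\beta_n)$, and let $\alpha_{ij}$ be its limit. Put
\[
u_{n,j}=\log|f_n(s_j)|-\sum_i\beta_{n,ij}\log|z_i| ,
\]
where the length is taken in the flat metric.

This function is plurisubharmonic off $D$ and bounded above, so it extends to a plurisubharmonic function. Its maximum on the polydisc is attained on the distinguished boundary, which is a compact subset of $U$. Rescale $f_n$ so that the largest of these maxima, over all polydiscs and all $j$, is $0$.

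The $f_n$ are now locally uniformly bounded on the universal cover of $U$. By Montel's theorem, a subsequence converges to a holomorphic map $f$ from $W_0|_U$ to the flat bundle of $\rho$. The maxima are attained on a fixed compact subset of $U$, so $f\neq0$. In the limit,
\[
|f(s_j)|\leq\prod_i|z_i|^{\alpha_{ij}} .
\]
Hence $f$ maps $W_0$ to the Deligne extension, is algebraic by GAGA, and is a morphism $W\to W_\rho$. Both sides are objects of $\mathcal C$ of rank $r$, and $W$ is simple. So $f$ is an isomorphism.
\end{proof}

\section{Polystable parahoric torsors and unitary representations}

Fix a faithful $G$--module $V$, and put $\ch_2(E)=\ch_2(E(V))$. A homomorphism to $K$ is \emph{irreducible} if its image lies in no proper parabolic subgroup of $G$.

\begin{theorem}\label{main}
Every polystable parahoric $G$--torsor $E$ satisfies $\ch_2(E)\leq0$. The map $\rho\mapsto E_\rho$ is a bijection from $\Hom(\pi_1(U),K)/K$ to the set of isomorphism classes of polystable parahoric $G$--torsors with $\ch_2(E)=0$. Irreducible homomorphisms correspond to stable torsors with $\ch_2(E)=0$. The monodromy around $D_i$ is conjugate to $\exp(2\pi\sqrt{-1}\theta_i)$.
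\end{theorem}

\begin{proof}
By Lemma \ref{unitary}, $E_\rho$ is polystable and $\ch_2(E_\rho)=0$.

Let $E$ be polystable. By Lemma \ref{critical}, each stable summand of $E(V)$ has $\ch_2\leq0$. This proves the inequality. If $\ch_2(E)=0$, then each summand has $\ch_2=0$, and $E(V)$ comes from a unitary representation by Proposition \ref{real}.

Any $G$--module $V'$ is a direct summand of a sum of modules $V^{\otimes a}\otimes(V^*)^{\otimes b}$. By full faithfulness in Lemma \ref{unitary}, $E(V')$ also comes from a unitary representation. We obtain a tensor functor from $G$--modules to unitarizable $\pi_1(U)$--modules. By Tannakian duality \cite{DM} it is induced by a homomorphism $\rho:\pi_1(U)\to G$. The image of $\rho$ is relatively compact in ${\rm GL}(V)$, so we may conjugate it into $K$. The tensor isomorphisms $E(V')\simeq W_{V'\circ\rho}$ then give $E\simeq E_\rho$.

Full faithfulness also shows that an isomorphism $E_\rho\simeq E_{\rho'}$ comes from an element of $G$ conjugating $\rho$ to $\rho'$. By the Cartan decomposition, this element can be chosen in $K$.

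If the image of $\rho$ lies in a maximal parabolic subgroup $P$, then ${\rm Lie}\,P$ gives a reduction of degree zero. Conversely, a reduction of $E_\rho$ of degree zero gives a subobject of $E_\rho({\rm Lie}\,G)$ in $\mathcal C$. This subobject is flat, so $\rho$ normalizes a proper parabolic subalgebra. Thus $E_\rho$ is stable exactly when $\rho$ is irreducible. By Proposition \ref{polystable}, all stable torsors with $\ch_2=0$ occur.
\end{proof}

\section{Bruhat--Tits group schemes at the crossings}

Let $E=E_\rho$ be polystable with $\ch_2(E)=0$. For $x\in X$, let $t_x=(t_1,\dots,t_k)$ be the commuting monodromies around the branches of $D$ through $x$. This tuple is defined up to simultaneous conjugation.

The sheaf $\mathcal A=E(\End V)_0$ is a Deligne extension, so it is a locally free sheaf of algebras. Embed the $F$--group $\Aut(E)$ in the total space of $\mathcal A\oplus\mathcal A$ by $g\mapsto(g,g^{-1})$. Let $\cG_E$ be its schematic closure. The sections of $\cG_E$ over an \'etale open set are the automorphisms of $E$ that preserve the norms there.

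\begin{theorem}\label{model}
The scheme $\cG_E$ is a smooth affine group scheme over $X$. Near each point it is analytically isomorphic to the invariant direct image of $G$ from a finite Kummer covering. Its fiber at $x$ is an extension of the centralizer $Z_G(t_x)$ by a unipotent group.
\end{theorem}

\begin{proof}
Work on a polydisc centered at $x$, with $D=\{z_1\cdots z_k=0\}$. Let $A\subset K$ be the closed abelian subgroup generated by the $t_j$. Each component of $A$ contains an element of finite order. So we can write
\[
t_j=a_j\exp(2\pi\sqrt{-1}\eta_j),
\]
where $a_j\in A$ has finite order and $\eta_j$ is a real cocharacter of the torus $A^0$. Choose a rational cocharacter $\eta_j'$ close to $\eta_j$, in the smallest rational affine subspace containing $\eta_j$. Put
\[
t_j'=a_j\exp(2\pi\sqrt{-1}\eta_j'),\qquad h=\prod_jz_j^{\eta_j'-\eta_j}.
\]
The $t'_j$ commute and have finite order. Since $h$ commutes with $A$, multiplication by $h$ is an isomorphism, off $D$, between the holomorphic $G$--bundles defined by $t$ and by $t'$.

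We claim that this isomorphism identifies the two Deligne extensions of $\End V$. Let $\chi$ be a character of $A$ occurring in $\End V$, and write $\chi(t_j)=\exp(2\pi\sqrt{-1}\alpha)$ with $0\leq\alpha<1$. Multiplication by $h$ changes the exponent $\alpha$ to
\[
\alpha'=\alpha+\langle\chi,\eta_j'-\eta_j\rangle .
\]
If $\alpha=0$, then $\langle\chi,\eta_j\rangle$ is rational, and so $\alpha'=0$ by the choice of $\eta_j'$. Otherwise $0<\alpha'<1$ once $\eta'_j$ is close enough to $\eta_j$. Only finitely many $\chi$ occur, so the claim follows. We also see that $t$ and $t'$ have the same fixed space in $\End V$, whence $Z_G(t)=Z_G(t')$.

Schematic closure commutes with analytification, so we may replace $t$ by $t'$. Let $n$ be a common multiple of the orders of the $t_j'$, and let $p$ be the covering $w_j^n=z_j$. Its Galois group $\Gamma=(\ZZ/n)^k$ acts on $G$ by conjugation through $t'$. Then
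\[
\mathcal A=(p_*\mathcal O\otimes\End V)^\Gamma .
\]
Weil restriction and passage to fixed points preserve closed immersions. Hence $p_*^\Gamma G$ is a closed subscheme of $\mathcal A\oplus\mathcal A$. It is a smooth group scheme, because Weil restriction along a finite flat map preserves smoothness, and so does passage to fixed points of a finite group in characteristic zero \cite[Section 3]{Ed}. Being flat, it is the closure of its restriction to the complement of $D$. So it equals $\cG_E$.

Finally, the fiber at $x$ is
\[
G\bigl(\CC[w_1,\dots,w_k]/(w_1^n,\dots,w_k^n)\bigr)^\Gamma .
\]
Evaluation at $w=0$ maps it onto $G^\Gamma=Z_G(t')$, with unipotent kernel.
\end{proof}

Twisting $E$ by a $\cG_E$--torsor gives a parahoric torsor, and we use this to define polystability and $\ch_2$ for $\cG_E$--torsors.

\begin{corollary}
Isomorphism classes of polystable $\cG_E$--torsors on $X$ with $\ch_2=0$ correspond bijectively to conjugacy classes of homomorphisms $\rho':\pi_1(U)\to K$ whose local tuple $t'_x$ is conjugate to $t_x$ at every $x\in X$.
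\end{corollary}

\begin{proof}
Twisting identifies $\cG_E$--torsors with parahoric torsors that are \'etale locally isomorphic to $E$. By Theorem \ref{main}, we need only decide when $E_{\rho'}$ has this property.

Suppose that the tuples are conjugate everywhere. Form the closure of ${\rm Isom}(E,E_{\rho'})$ as we did for $\Aut(E)$. It is locally analytically isomorphic to $\cG_E$. So it is smooth and surjective over $X$, and has sections \'etale locally.

Conversely, a local isomorphism at $x$ is a multivalued function $g(z)$ with values in $G$, such that $g$ and $g^{-1}$ are bounded. In eigenbases of $t_x$ and $t_x'$, each matrix entry is $z^\alpha$ times a holomorphic function, with $\alpha\in[0,1)^k$. Here $\alpha=0$ exactly when the corresponding eigenvalues agree. So $g(z)$ has a limit in $G$ as $z\to0$ in a sector, and this limit conjugates $t_x$ to $t_x'$.
\end{proof}

\begin{corollary}\label{toral}
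Let $G$ be simple and simply connected. If $d=2$, or if $G$ is ${\rm SL}_n$ or ${\rm Sp}_{2n}$, then every fiber of $\cG_E$ has the same rank as $G$. For every other $G$ and every $d\geq3$, there are $(X,D)$ and $E$ for which some fiber has smaller rank.
\end{corollary}

\begin{proof}
The group $Z_G(t_x)$ has full rank exactly when $t_x$ lies in a torus. By Borel \cite{Bo}, this holds for all commuting pairs in $K$, and for all commuting tuples in ${\rm SU}(n)$ and ${\rm Sp}(n)$. Every other $K$ has a commuting triple that lies in no torus. Use this triple as a representation of the fundamental group of $(\CC^*)^3\times(\mathbb P^1)^{d-3}\subset(\mathbb P^1)^d$.
\end{proof}

\section{The moduli spaces}\label{spaces}

In this section $G$ is semisimple and simply connected. Fix real weights $\theta=(\theta_1,\dots,\theta_m)$ in the closed Weyl alcove. Let $\widetilde R\subset\Hom(\pi_1(U),K)$ consist of the homomorphisms whose monodromy around $D_i$ is conjugate to $\exp(2\pi\sqrt{-1}\theta_i)$ for all $i$. It is a compact real algebraic set. Put $R(U,\theta)=\widetilde R/K$.

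Let $C\subset X$ be a general complete intersection curve, and give the points of $C\cap D_i$ the weight $\theta_i$. We recall what is known on $C$. The polystable torsors with these weights correspond to unitary representations \cite[Section 10]{BBP}. They are the points of a projective variety $M_C$, which is the good quotient of a parameter scheme carrying a locally universal family of semistable torsors. This is proved in \cite[Section 8]{BS} for rational weights, and real weights reduce to that case by \cite[Section 7]{BBP}. As in \cite{BS}, a holomorphic family of semistable torsors induces a holomorphic map to $M_C$.

\begin{theorem}\label{moduli}
Restriction to $C$ is a homeomorphism of $R(U,\theta)$ onto a Zariski closed subset of $M_C$. The seminormalization of this subset does not depend on $C$. In particular, $R(U,\theta)$ is canonically a projective variety, possibly reducible or empty.
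\end{theorem}

\begin{proof}
Consider the complex variety of homomorphisms $\pi_1(C\setminus D)\to G$ with local monodromies in the $G$--conjugacy classes of the $\exp(2\pi\sqrt{-1}\theta_i)$. Locally on this variety, conjugating elements can be chosen holomorphically. The trivializations $z^{\theta_i}$ then define a holomorphic family of parahoric torsors on $C$. Its semistable locus is open and contains the unitary homomorphisms.

Restriction therefore gives a real analytic map $\Phi:\widetilde R\to M_C$. Since $\pi_1(C\setminus D)\to\pi_1(U)$ is surjective, $\Phi$ is injective on $R(U,\theta)$. So it is a homeomorphism of $R(U,\theta)$ onto a compact subset $\Sigma\subset M_C$.

Choose a countable algebraically closed field $k\subset\CC$ over which $X$, $H$, the $D_i$ and $C$ are defined, along with the parameter scheme, its family and its quotient map to $M_C$. An automorphism $\sigma\in\Aut(\CC/k)$ acts on parahoric torsors on $(X,D)$ by transport of structure, leaving the real values of the norms unchanged. It preserves weights and degrees, and hence polystability. It also preserves \eqref{ch}. By Theorem \ref{main}, it permutes the torsors $E_\rho$ with $\rho\in\widetilde R$.

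For these torsors all the $E_\rho(V')_0$ are vector bundles with flags of subbundles. Restricting them to $C$ is an algebraic operation, which commutes with $\sigma$. Hence $\Sigma$ is stable under $\Aut(\CC/k)$.

Let $y\in\Sigma$, and let $Y\subset M_C$ be the smallest closed subvariety defined over $k$ that contains $y$. The orbit of $y$ under $\Aut(\CC/k)$ is the set of all $k$--generic points of $Y$. This set is the complement of countably many proper subvarieties, so it is dense in $Y$ for the classical topology. As $\Sigma$ is compact, $Y\subset\Sigma$. Thus $\Sigma$ is a union of countably many closed subvarieties $Y_1,Y_2,\dots$ of $M_C$.

Now write the real algebraic set $\widetilde R$ as a finite union of connected real analytic manifolds $S$. Each $S$ is covered by the closed analytic subsets $S\cap\Phi^{-1}(Y_n)$. By Baire's theorem one of them has an interior point, and then it is all of $S$. So $\Sigma$ is the union of finitely many $Y_n$, and is Zariski closed.

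For a second curve $C'$, the same argument applies to
\[
(\Phi,\Phi'):\widetilde R\longrightarrow M_C\times M_{C'} .
\]
Its image is a projective variety which maps bijectively onto $\Sigma$ and onto $\Sigma'$. A bijective morphism of complex projective varieties induces an isomorphism of seminormalizations.
\end{proof}

\begin{corollary}\label{conjugate}
For every automorphism $\sigma$ of $\CC$, the variety $R(U^\sigma,\theta)$ is isomorphic to $R(U,\theta)^\sigma$. In particular, the spaces $R(U^\sigma,\theta)$ and $R(U,\theta)$ have the same dimension and the same Betti numbers, and one is empty exactly when the other is.
\end{corollary}

\begin{proof}
Conjugation by $\sigma$ identifies $(M_C)^\sigma$ with $M_{C^\sigma}$. It takes the polystable torsors on $(X,D)$ with weights $\theta$ and $\ch_2=0$ bijectively to those on $(X^\sigma,D^\sigma)$, and it commutes with restriction. The isomorphism follows from Theorems \ref{main} and \ref{moduli}. Conjugate varieties have the same Betti numbers, by the comparison theorem for \'etale cohomology.
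\end{proof}

\end{document}
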